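\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Lp}{L}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the existence of quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

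\begin{abstract}
We show that an ergodic coaction of a regular locally compact quantum group $\G$ is a quantum homogeneous space in the sense of Kasprzak as soon as the strictness condition holds for one non-zero element. We deduce that every coideal of $\Lp^\infty(\G)$ is a quantum homogeneous space, which extends the theorem of Vaes on quotients. We also extend Kasprzak's theorem on the Rieffel deformation to all quantum homogeneous spaces and all measurable dual $2$-cocycles for which the deformed quantum group is regular. Finally, we give a non-regular quantum group whose quotient by a closed quantum subgroup has no $\C^*$-algebraic version.
\end{abstract}
\maketitle

\section{Introduction}
Ergodic coactions of a locally compact quantum group $\G$ on von Neumann algebras are easy to produce. It is much harder to decide which of them are transitive, and to recover the topology of the space in that case. Vaes \cite[Theorem 6.1]{Vaes} constructed the $\C^*$-algebra of the quotient of a regular quantum group by a closed quantum subgroup. Kasprzak \cite{K} turned the properties of this $\C^*$-algebra into a definition of a quantum homogeneous space (QHS). He proved that the definition is satisfied by the ergodic coactions of compact quantum groups and by the Rieffel deformations of classical homogeneous spaces.

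Kasprzak and So{\l}tan \cite{KS} then studied the embeddable case, that of coideals $N\subset\Lp^\infty(\G)$. They proved that several kinds of coideals are QHSs, including the co-compact ones, the duals of closed quantum subgroups and the quotient by the diagonal. General coideals and embeddable QHSs remained two separate classes in their work, and we know of no later result identifying them. The existence of the quotient without regularity was also left unsettled. It holds for compact quantum subgroups (see \cite[Section 4]{KS}), a failure in general was anticipated in \cite{K}, and the problem is recorded as open in \cite[Section 1]{KKS}. As for deformations, Neshveyev and Tuset \cite{NT} extended the crossed product method of \cite{Krd} to arbitrary dual cocycles. Their results concern $\C^*$-algebras with a coaction rather than homogeneity.

The present paper rests on a criterion (Theorem \ref{crit}): for regular $\G$, an ergodic coaction is a QHS if and only if it has a non-zero \emph{strict element}. No $\C^*$-algebra has to be guessed in advance. With its help we prove that every coideal of a regular quantum group is a QHS (Theorem \ref{coid}), so that the two classes of \cite{KS} coincide. We also prove that the deformation of any QHS of any $\G$ by a measurable dual cocycle $\Omega$ is a QHS, provided that $\G_\Omega$ is regular (Theorem \ref{defo}). In \cite[Theorem 7.4]{K} the group and the space are classical, and the cocycle is continuous and comes from an abelian subgroup. That result is contained in a second part of Theorem \ref{defo}, which needs no regularity. Lastly, we solve the existence problem for quotients in the negative (Theorem \ref{cex}). In particular regularity cannot be omitted from the criterion, from the theorem on coideals, or from the theorem of Vaes.

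The paper is arranged as follows. Section \ref{prel} lists the known results that we use. Section \ref{secstr} contains the criterion and its application to integrable coactions. In Section \ref{secimp} we show that strict elements exist whenever the canonical implementation has a compactness property. This is the step which requires modular theory. Sections \ref{secemb} and \ref{secdef} deal with coideals and with deformations, and Section \ref{secnon} with the counterexample.

We write $[\,\cdot\,]$ for the norm closed linear span, $\M(A)$ for the multiplier algebra, $\ot$ for the minimal tensor product and $\vt$ for the von Neumann tensor product. The leg numbering notation is used throughout. A vector $\xi$ in a Hilbert space $L$ is regarded as an operator $\mathbb{C}\to L$, so that $\xi^*\eta=(\xi|\eta)$ and $\xi\eta^*$ has rank at most one. For a space of operators $\mathcal{X}$ we put $L\ot\mathcal{X}=[\xi\ot x\,|\,\xi\in L,\ x\in\mathcal{X}]$.

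\section{Preliminaries}\label{prel}
Let $\G=(M,\Delta)$ be a locally compact quantum group \cite{KV} with dual $\hG=(\hat M,\hat\Delta)$. Put $H=\Lp^2(\G)$ and $\K=\K(H)$. The left Haar weights are $\varphi$ and $\hat\varphi$, their modular conjugations are $J$ and $\hat J$, and $\hat\Lambda$ is the GNS map of $\hat\varphi$. The regular corepresentations $W\in\M(\C_0(\G)\ot\C_0(\hG))$ and $V\in\M(\K\ot\C_0(\G))$ satisfy
\[
\Delta(x)=W^*(1\ot x)W=V(x\ot1)V^*,\qquad \hat\Delta^{\rm op}(y)=W(y\ot1)W^*.
\]
The corresponding unitaries for $\hG$ are $\hat W=W_{21}^*$ and $\hat V$. The quantum group is \emph{regular} if $(\K\ot1)W(1\ot\K)\subset\K\ot\K$. This is equivalent to $(1\ot\K)W(\K\ot1)\subset\K\ot\K$, to the regularity of $\hG$, and to
\begin{equation}\label{reg}
[J\C_0(\G)J\,\C_0(\hG)]=\K;
\end{equation}
see \cite{BS}, \cite{BSV} and \cite[Section 1]{NT}.

A \emph{coaction} on a von Neumann algebra $N$ is an injective normal unital $*$-homomorphism $\alpha:N\to M\vt N$ with $(\iota\ot\alpha)\alpha=(\Delta\ot\iota)\alpha$. We shall use this identity in the form
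\begin{equation}\label{coact}
(1\ot\alpha(x))W_{12}=W_{12}\,(\iota\ot\alpha)(\alpha(x)).
\end{equation}
The coaction is \emph{ergodic} if $\alpha(x)=1\ot x$ only for scalar $x$. For $\omega\in\B(H)_*$ and $\xi\in H$ we put
\[
T_\omega(x)=(\omega\ot\iota)\alpha(x),\qquad T_\xi(x)=(\xi^*\ot1)\alpha(x)(\xi\ot1).
\]
The elements $T_\omega(x)$ generate $N$, because $\alpha(N)$ and $\B(H)\ot1$ generate $\B(H)\vt N$ \cite[Theorem 2.6]{Vimp}. A $\C^*$-subalgebra $D\subset N$ will be called a \emph{$\G$-$\C^*$-subalgebra} if the coaction is continuous on it, that is,
\begin{equation}\label{pod}
[\alpha(D)(\C_0(\G)\ot1)]=\C_0(\G)\ot D.
\end{equation}
The next result is \cite[Proposition 1.1]{NT}, a variant of \cite[Propositions 5.7 and 5.8]{BSV}.
\begin{prp}\label{bsv}
Let $\G$ be regular and let $B\subset N$ be a $\C^*$-subalgebra preserved by all the maps $T_\omega$. Then $[T_\omega(B)\,|\,\omega\in\B(H)_*]$ is a $\G$-$\C^*$-subalgebra.
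\end{prp}

The crossed product $\G\ltimes N\subset\B(H)\vt N$ is the $\sigma$-weakly closed span of $(\hat M\ot1)\alpha(N)$. The dual coaction $\hat\alpha$ of $(\hat M,\hat\Delta^{\rm op})$ on it is given by
\begin{equation}\label{dual}
\hat\alpha(z)=W_{12}\,(\iota\ot\alpha)(z)\,W_{12}^*.
\end{equation}
It is also obtained by conjugating $1\ot z$ with a unitary on $H\ot H$ which does not depend on $\alpha$. Its fixed point algebra is $\alpha(N)$, and $E=(\hat\varphi\ot\iota)\hat\alpha$ is an operator valued weight onto $\alpha(N)$; see \cite[Section 2]{Vimp}.

Let $\Lp^2(N)$ be the standard form of $N$, with conjugation $J_N$. The vector of the positive cone which represents a normal state $\sigma$ is denoted by $\sigma^{1/2}$. We recall the main results of \cite[Sections 3 and 4]{Vimp}.
\begin{thm}\label{impl}
Let $\theta$ be a normal semifinite faithful (n.s.f.) weight on $N$, with GNS map $\Lambda_\theta$ into $\Lp^2(N)$. The dual weight $\tilde\theta=\theta\circ\alpha^{-1}\circ E$ has a GNS map $\tilde\Lambda$ into $H\ot\Lp^2(N)$ with
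\[
\tilde\Lambda((y\ot1)\alpha(x))=\hat\Lambda(y)\ot\Lambda_\theta(x),\qquad y\in\cN_{\hat\varphi},\ x\in\cN_\theta,
\]
and $\alpha$ intertwines the modular groups of $\theta$ and $\tilde\theta$. Let $\tilde J$ be the modular conjugation of $\tilde\theta$. The unitary $U=\tilde J(\hat J\ot J_N)$ does not depend on $\theta$, its adjoint is a corepresentation of $\G$, and
\[
\alpha(x)=U(1\ot x)U^*,\qquad (\hat J\ot J_N)U(\hat J\ot J_N)=U^*.
\]
\end{thm}
Put $\cU=[(\omega\ot\iota)(U)\,|\,\omega\in\B(H)_*]$. As for any unitary corepresentation, $\cU$ is a $\C^*$-algebra and $U\in\M(\K\ot\cU)$; see \cite{Ku}. The last formula of the theorem gives $J_N\cU J_N=\cU$.

We call a net \emph{null} if it is bounded and converges $*$-strongly to $0$. By \cite[Remark 3.2]{K}, the definition of a QHS given in \cite[Definition 3.1]{K} can be stated as follows.
\begin{dfn}\label{qhs}
An ergodic coaction $(N,\alpha)$ is a \emph{quantum homogeneous space} if there is a $\sigma$-weakly dense $\G$-$\C^*$-subalgebra $D\subset N$ such that $\|\alpha(x_i)b\|\to0$ for every null net $(x_i)$ in $N$ and every $b\in\K\ot D$.
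\end{dfn}
In this situation $\alpha$ is a strict map from $N$ to $\M(\K\ot D)$, by the Kaplansky density theorem. The algebra $D$ is unique \cite[Proposition 3.4]{K} and is called the \emph{$\C^*$-algebraic version} of $(N,\alpha)$.

\section{Strict elements and the existence criterion}\label{secstr}
We begin by separating the convergence condition of Definition \ref{qhs} from the algebra $D$.
\begin{dfn}
Let $\alpha$ be a coaction of $\G$ on $N$. An element $b\in\B(H)\vt N$ is \emph{strict} if $\|\alpha(x_i)b\|\to0$ for every null net $(x_i)$ in $N$. We denote the set of strict elements by $\cS(\alpha)$ and put
\[
\cR(\alpha)=\{d\in N\,|\,\K\ot d\subset\cS(\alpha)\}.
\]
\end{dfn}
The sets $\cS(\alpha)$ and $\cR(\alpha)$ are norm closed right ideals of $\B(H)\vt N$ and of $N$, and $(M'\ot1)\cS(\alpha)\subset\cS(\alpha)$. An element $d$ belongs to $\cR(\alpha)$ exactly when $\|d^*T_\xi(x_i^*x_i)d\|\to0$ for all $\xi\in H$ and all null nets $(x_i)$. Observe that the net $T_\xi(x_i^*x_i)$ is itself null, since it is bounded, positive and $\sigma$-weakly convergent to $0$.

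\begin{lem}\label{ideal}
Let $b\in\cS(\alpha)$ and $d\in\cR(\alpha)$.
\begin{itemize}
\item[(i)] For $y\in\C_0(\hG)$, the elements $(y\ot1)b$ and $(y\ot1)\alpha(d)$ are strict.
\item[(ii)] If $\G$ is regular, then $(\omega\ot\iota)(b)$ and $T_\omega(d)$ belong to $\cR(\alpha)$ for all $\omega\in\B(H)_*$.
\end{itemize}
\end{lem}
\begin{proof}
(i) It suffices to take $y=(\eta^*\ot1)W(\xi\ot1)$ with $\|\eta\|=1$. By \eqref{coact},
\[
\alpha(x)(y\ot1)=(\eta^*\ot1\ot1)W_{12}\,(\iota\ot\alpha)(\alpha(x))\,(\xi\ot1\ot1).
\]
Hence for all $c\in\B(H)\vt N$ we have
\[
\|\alpha(x)(y\ot1)c\|^2\leq\|c^*\alpha(T_\xi(x^*x))c\|.
\]
Along a null net the right hand side tends to $0$, both for $c=b$ and for $c=\alpha(d)$.

(ii) The space $\cS(\alpha)$ is stable under left multiplication by $\C_0(\hG)\ot1$ and by $M'\ot1$. By \eqref{reg} it is stable under left multiplication by $\K\ot1$. Therefore
\[
\xi\zeta^*\ot(\eta^*\ot1)b(\eta'\ot1)=(\xi\eta^*\ot1)\,b\,(\eta'\zeta^*\ot1)\in\cS(\alpha)
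\]
for all $\xi,\zeta,\eta,\eta'\in H$, which proves the first assertion. Applied to $(y\ot1)\alpha(d)$, it gives $T_{\omega(y\,\cdot\,)}(d)\in\cR(\alpha)$. The functionals $\omega(y\,\cdot\,)$ are norm dense in $\B(H)_*$, and the second assertion follows.
\end{proof}

\begin{thm}\label{crit}
Let $\G$ be regular. An ergodic coaction $(N,\alpha)$ of $\G$ is a QHS if and only if $\cS(\alpha)\neq\{0\}$. In this case its $\C^*$-algebraic version is
\begin{equation}\label{formula}
D=[T_\omega(d)\,|\,\omega\in\B(H)_*,\ d\in\cR(\alpha)\cap\cR(\alpha)^*].
\end{equation}
\end{thm}
\begin{proof}
The condition is clearly necessary. Suppose that it holds. Then $\cR=\cR(\alpha)$ is non-zero by Lemma \ref{ideal}(ii). As $\cR$ is a closed right ideal, $B=\cR\cap\cR^*$ is a $\C^*$-algebra which contains $\cR\cR^*$ and satisfies $BNB\subset B$. By the same lemma $B$ is preserved by the maps $T_\omega$. Proposition \ref{bsv} shows that \eqref{formula} defines a $\G$-$\C^*$-subalgebra $D\subset B$. It is non-zero because $\alpha$ is injective, and $\K\ot D\subset\cS(\alpha)$.

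It remains to prove that $D$ is dense. Let $q\in N$ be the projection onto $[D\Lp^2(N)]$. Comparing the closed ranges of the two sides of \eqref{pod}, we get $\alpha(q)=1\ot q$. By ergodicity $q=1$. An approximate unit $(e_j)$ of $B$ therefore converges strongly to $1$. Since $e_jxe_j\in B$ for all $x\in N$, the algebra $B$ is $\sigma$-weakly dense in $N$. Consequently the $\sigma$-weak closure of $D$ is a von Neumann algebra containing all $T_\omega(x)$ with $x\in N$, and so it equals $N$.
\end{proof}

Let $\psi$ be the right Haar weight. A coaction is \emph{integrable} if the operator valued weight $(\psi\ot\iota)\alpha$ is semifinite. Compact quantum groups are regular and all their coactions are integrable, so the following corollary extends \cite[Theorem 6.8]{K}.
\begin{cor}
Every integrable ergodic coaction of a regular quantum group is a QHS.
\end{cor}
\begin{proof}
The formula $\theta(x)1=(\psi\ot\iota)\alpha(x)$ defines an n.s.f. weight on $N$. Take a non-zero $a\in\cN_\theta$ and a unit vector $\xi\in H$. With $\Lambda_\psi$ the GNS map of $\psi$ into $H$, put $b=(\Lambda_\psi\ot\iota)(\alpha(a))(\xi^*\ot1)$. Then $\|\alpha(x)b\|^2=\theta(a^*x^*xa)$ for all $x\in N$. Thus $b$ is non-zero and strict.
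\end{proof}

\section{Compactness in the canonical implementation}\label{secimp}
The aim of this section is to obtain strict elements from compact operators on $\Lp^2(N)$. The classical idea is that if a probability density has been smoothed by a fixed convolution, then its square root is a smooth unit vector, uniformly in the density. The next lemma is a quantum version of this. It is an instance of the monotonicity of the Wigner--Yanase form under completely positive maps \cite{Uhl}, and we prove it by applying the argument of Petz \cite{Petz} to dual weights.

\begin{lem}\label{sqrt}
Let $\alpha$ be a coaction of $\G$ on $N$ and let $\omega$ be a normal state on $M$. There exist $u\in\cU$ and $c>0$ such that for every normal state $\rho$ on $N$, the state $\sigma=(\omega\ot\rho)\alpha$ satisfies $\|u\sigma^{1/2}\|\geq c$.
\end{lem}
\begin{proof}
We start with a formula valid for any normal state $\sigma$ on $N$. Let $p$ be its support. Choose an n.s.f. weight $\theta=\sigma+\theta'$ with $\theta'$ supported on $1-p$. Then $p$ is in the centralizer of $\theta$ and $\Lambda_\theta(p)=\sigma^{1/2}$. By Theorem \ref{impl}, $e=\alpha(p)$ is in the centralizer of $\tilde\theta$. Hence $\tilde\theta$ restricts to an n.s.f. weight $\tilde\sigma=\sigma\circ\alpha^{-1}\circ E$ on $e(\G\ltimes N)e$. Its GNS map $\Lambda_{\tilde\sigma}$, its modular operator $\nabla_{\tilde\sigma}$ and its modular conjugation are restrictions of those of $\tilde\theta$.

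For $y\in\cN_{\hat\varphi}\cap\cN_{\hat\varphi}^*$ put $y_\sigma=e(y\ot1)e$. Theorem \ref{impl} gives $\tilde Je\tilde J=1\ot J_NpJ_N$, and so
\begin{align*}
\Lambda_{\tilde\sigma}(y_\sigma)&=e\,(\hat\Lambda(y)\ot\sigma^{1/2}),\\
\nabla_{\tilde\sigma}^{1/2}\Lambda_{\tilde\sigma}(y_\sigma)&=\tilde J\Lambda_{\tilde\sigma}(y_\sigma^*)=(1\ot J_NpJ_N)\,U(\hat J\hat\Lambda(y^*)\ot\sigma^{1/2}).
\end{align*}
The projections $e$ and $1\ot J_NpJ_N$ commute, $eU=U(1\ot p)$, and both $p$ and $J_NpJ_N$ fix $\sigma^{1/2}$. Taking the inner product of the two vectors above, we obtain
\begin{equation}\label{wy}
\|\nabla_{\tilde\sigma}^{1/4}\Lambda_{\tilde\sigma}(y_\sigma)\|^2=(\sigma^{1/2}|u_y\sigma^{1/2}),\qquad u_y=(\hat\Lambda(y)^*\ot1)U(\hat J\hat\Lambda(y^*)\ot1).
\end{equation}
The element $u_y\in\cU$ does not depend on $\sigma$.

Now apply the same construction to the coaction $\Delta$ on $M$ and the state $\omega$. Let $q$ be the support of $\omega$ and $f=\Delta(q)$. Since $\cN_{\hat\varphi}\cap\cN_{\hat\varphi}^*$ is $\sigma$-weakly dense in $\hat M$, we can fix $y$ in it with $y_\omega=f(y\ot1)f\neq0$. Put
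\[
u=u_y,\qquad c=\|\nabla_{\tilde\omega}^{1/4}\Lambda_{\tilde\omega}(y_\omega)\|^2>0.
\]

Let $\rho$ and $\sigma$ be as in the statement. The map $\Phi=(\iota\ot\rho)\alpha:N\to M$ is normal, unital and completely positive. It satisfies $\omega\circ\Phi=\sigma$ and $\Delta\circ\Phi=(\iota\ot\Phi)\circ\alpha$. Thus $\tilde\Phi=\iota\ot\Phi$ sends $(y'\ot1)\alpha(x)$ to $(y'\ot1)\Delta(\Phi(x))$ for $y'\in\hat M$, and it maps $\G\ltimes N$ into $\G\ltimes M$. It intertwines the dual coactions, because they are implemented by the same unitary on $H\ot H$. Hence it intertwines the operator valued weights $E$ as well. It follows that the completely positive contraction $\Theta(z)=f\tilde\Phi(z)f$ satisfies
\[
\tilde\omega(\Theta(z))=(\omega\circ\Phi\circ\alpha^{-1}\circ E)(z)=\tilde\sigma(z)
\]
for all positive $z\in e(\G\ltimes N)e$. Moreover $\omega(\Phi(1-p))=0$, so $\Theta(1-e)=\Delta(q\Phi(1-p)q)=0$. By the Schwarz inequality $\Theta(eze)=\Theta(z)$ for all $z\in\G\ltimes N$. In particular $\Theta(y_\sigma)=y_\omega$.

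Using the Schwarz inequality once more, we get a contraction $v$ between the two GNS spaces with $v\Lambda_{\tilde\sigma}(z)=\Lambda_{\tilde\omega}(\Theta(z))$. For $z\in\cN_{\tilde\sigma}\cap\cN_{\tilde\sigma}^*$ we have
\[
\|\nabla_{\tilde\omega}^{1/2}v\Lambda_{\tilde\sigma}(z)\|=\|\Lambda_{\tilde\omega}(\Theta(z^*))\|\leq\|\Lambda_{\tilde\sigma}(z^*)\|=\|\nabla_{\tilde\sigma}^{1/2}\Lambda_{\tilde\sigma}(z)\|.
\]
These vectors form a core for $\nabla_{\tilde\sigma}^{1/2}$, so the estimate holds on its whole domain. The Heinz inequality then gives $\|\nabla_{\tilde\omega}^{1/4}v\zeta\|\leq\|\nabla_{\tilde\sigma}^{1/4}\zeta\|$ for $\zeta$ in this domain. Taking $\zeta=\Lambda_{\tilde\sigma}(y_\sigma)$ and using \eqref{wy}, we conclude that $c\leq(\sigma^{1/2}|u\sigma^{1/2})\leq\|u\sigma^{1/2}\|$.
\end{proof}

\begin{prp}\label{comp}
Let $\G$ be regular and let $(N,\alpha)$ be an ergodic coaction. Suppose that there is a non-zero $d\in N$ such that $\cU d\subset\K(\Lp^2(N))$. Then $(N,\alpha)$ is a QHS.
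\end{prp}
\begin{proof}
Let $(x_i)$ be a null net and put $w_i=dx_i^*x_id^*$. We shall prove that
\begin{equation}\label{goal}
\|\alpha(x_i)\alpha(d^*)(\xi\ot1)\|^2=\|T_\xi(w_i)\|\longrightarrow0
\end{equation}
for each unit vector $\xi\in H$. Then the elements $\alpha(d^*)(\xi\xi^*\ot1)$ are strict. They are not all zero, so Theorem \ref{crit} applies.

Fix a unit vector $\xi_0\in H$, and let $u$ and $c$ be given by Lemma \ref{sqrt} for its vector state. By compactness $\|u'w_i\|\to0$ for all $u'\in\cU$. For $\eta\in H$ the operator $(\eta^*\ot u)U$ is a norm limit of finite sums $\sum_j\eta_j^*\ot u_j$ with $u_j\in\cU$. Therefore
\begin{equation}\label{row}
\|(\eta^*\ot u)\alpha(w_i)\|=\|(\eta^*\ot u)U(1\ot w_i)\|\longrightarrow0.
\end{equation}
Let $\cV$ be the set of contractions $v:H\ot\Lp^2(N)\to\Lp^2(N)$ with $v\alpha(x)=xv$ for all $x\in N$. For $k\in\B(H)$ put
\[
\varepsilon_i(k)=\sup_{v\in\cV}\|uv(k\ot1)\alpha(w_i)\|.
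\]
The operators $k$ with $\varepsilon_i(k)\to0$ form a norm closed subspace. It is a left $M'$-module, since $\cV(a\ot1)\subset\cV$ for every contraction $a\in M'$. It contains $k=(\eta^*\ot1)W^*(\eta'\ot1)$ by \eqref{row}, because \eqref{coact} gives
\[
uv(k\ot1)\alpha(w_i)=(\eta^*\ot u)\,\alpha(w_i)\,(1\ot v)W_{12}^*(\eta'\ot1\ot1).
\]
By \eqref{reg} we conclude that $\varepsilon_i(k)\to0$ for all $k\in\K$.

Let $\zeta\in\Lp^2(N)$ be a unit vector and write $T_\xi(w_i)\zeta=t\zeta'$ with $t\geq0$ and $\|\zeta'\|=1$. Let $\sigma$ be the state $x\mapsto(\xi_0\ot\zeta'|\alpha(x)(\xi_0\ot\zeta'))$. The map $\alpha(x)(\xi_0\ot\zeta')\mapsto x\sigma^{1/2}$ is isometric. Extending it by zero on the orthogonal complement, we get an element $v\in\cV$ with
\[
t\sigma^{1/2}=v(\xi_0\ot T_\xi(w_i)\zeta)=v(\xi_0\xi^*\ot1)\alpha(w_i)(\xi\ot\zeta).
\]
Lemma \ref{sqrt} yields $ct\leq t\|u\sigma^{1/2}\|\leq\varepsilon_i(\xi_0\xi^*)$. As $\zeta$ was arbitrary, $\|T_\xi(w_i)\|\leq c^{-1}\varepsilon_i(\xi_0\xi^*)$, and \eqref{goal} follows.
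\end{proof}

\section{Embeddable case}\label{secemb}
A \emph{coideal} is a von Neumann subalgebra $N\subset M$ with $\Delta(N)\subset M\vt N$. The restriction of $\Delta$ to it is an ergodic coaction. Quotients by closed quantum subgroups are coideals, and the Podle\'s spheres \cite{Pod} show that there are others. The construction of \cite{Vaes} induces a Hilbert module over the $\C^*$-algebra of the dual of the subgroup. For a general coideal no such $\C^*$-algebra is given, and we use Proposition \ref{comp} instead.

\begin{thm}\label{coid}
Let $\G$ be a regular locally compact quantum group. Every coideal $N\subset\Lp^\infty(\G)$ is a QHS.
\end{thm}
\begin{proof}
Choose a non-zero bounded $N$-linear map $v:\Lp^2(N)\to H$. For instance, take $x\sigma^{1/2}\mapsto x\xi_0$, extended by zero, where $\sigma$ is the state on $N$ given by a unit vector $\xi_0\in H$. The operator $Z=W(1\ot v)U$ is non-zero, and for $x\in N$ we have
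\[
Z(1\ot x)=W(1\ot v)\Delta(x)U=W\Delta(x)(1\ot v)U=(1\ot x)Z.
\]
The algebra $J\C_0(\G)J$ acts non-degenerately on $H$ and commutes with $N$. Hence there are $\xi,\eta\in H$ and $a\in J\C_0(\G)J$ such that $v_1=(\eta^*\ot a)Z(\xi\ot1)$ is a non-zero $N$-linear map from $\Lp^2(N)$ to $H$.

For $u\in\cU$ we have $U(\xi\ot u)\in H\ot\cU$. Therefore
\[
v_1u=(\eta^*\ot a)W(1\ot v)U(\xi\ot u)\in[a\,\C_0(\hG)\,v\,\cU],
\]
and this space consists of compact operators by \eqref{reg}. Since $v_1^*v_1$ commutes with $N$, the element $d=J_Nv_1^*v_1J_N$ is a non-zero positive element of $N$. As $J_N\cU J_N=\cU$, the operators in $d\,\cU$ are compact, and so are their adjoints. The theorem follows from Proposition \ref{comp}.
\end{proof}

\begin{rem}
By \cite[Theorem 4.2]{K}, the $\C^*$-algebra attached in this way to a coideal is $\G$-simple. Since $\hG$ is regular as well, the co-duality of \cite[Section 3]{KS}, defined there for von Neumann algebras, is a bijection between the embeddable QHSs of $\G$ and those of its dual.
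\end{rem}

\section{Cocycle deformation of quantum homogeneous spaces}\label{secdef}
\subsection{Deformation via crossed products}
Let $\G$ be an arbitrary locally compact quantum group. A \emph{dual cocycle} is a unitary $\Omega\in\hat M\vt\hat M$ with
\[
(\Omega\ot1)(\hat\Delta\ot\iota)(\Omega)=(1\ot\Omega)(\iota\ot\hat\Delta)(\Omega).
\]
It is \emph{continuous} if it lies in $\M(\C_0(\hG)\ot\C_0(\hG))$. By a theorem of De Commer \cite{DC}, $\hat M$ with the comultiplication $\hat\Delta_\Omega=\Omega\hat\Delta(\cdot)\Omega^*$ is a locally compact quantum group. Its dual is denoted by $\G_\Omega$, and the multiplicative unitary of $\G_\Omega$, acting on $H\ot H$, by $W_\Omega$.

We deform a coaction $(N,\alpha)$ following \cite{Krd} and \cite{NT}. By the cocycle identity,
\[
\beta(z)=\Omega_{21}\hat\alpha(z)\Omega_{21}^*
\]
is a coaction of $(\hat M,\hat\Delta_\Omega^{\rm op})$ on $\G\ltimes N$. It satisfies $\beta(y\ot1)=\hat\Delta^{\rm op}_\Omega(y)\ot1$ for $y\in\hat M$. Let $N_\Omega$ be its fixed point algebra. The Landstad type theorem \cite[Proposition 1.22]{VV} states that in this situation
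\[
\alpha_\Omega(x)=(W_\Omega)_{12}^*(1\ot x)(W_\Omega)_{12}
\]
is a coaction of $\G_\Omega$ on $N_\Omega$, and that there is an isomorphism
\[
\tau:\G\ltimes N\to\G_\Omega\ltimes N_\Omega,\qquad \tau(y\ot1)=y\ot1,\quad\tau(x)=\alpha_\Omega(x)\qquad(y\in\hat M,\ x\in N_\Omega),
\]
which carries $\beta$ to the dual coaction. We call $(N_\Omega,\alpha_\Omega)$ the \emph{deformation} of $(N,\alpha)$.

\subsection{Deformation and strictness}
The point of the next lemma is that the existence of a strict element can be read off from the dual coaction, where the deformation is only a unitary conjugation.
\begin{lem}\label{dualstr}
Let $\alpha$ be a coaction of $\G$ on $N$ and put $\cS_0=\cS(\alpha)\cap(\G\ltimes N)$.
\begin{itemize}
\item[(i)] $W_{12}(\K\ot\cS_0)\subset\cS(\hat\alpha)$.
\item[(ii)] $(\omega\ot\iota)(\cS(\hat\alpha))\subset\cS_0$ for all $\omega\in\B(H)_*$.
\item[(iii)] $\cS(\alpha)\neq\{0\}$ if and only if $\cS(\hat\alpha)\neq\{0\}$.
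\end{itemize}
\end{lem}
\begin{proof}
For $c\in\cS_0$, $\xi\in H$ and $z\in\G\ltimes N$, formula \eqref{dual} gives
\[
\|\hat\alpha(z)W_{12}(\xi\ot c)\|^2=\|c^*\alpha\big((\xi^*\ot1)z^*z(\xi\ot1)\big)c\|.
\]
This tends to $0$ when $z$ runs through a null net, which proves (i). For $b\in\cS(\hat\alpha)$ and $x\in N$ we have $(1\ot\alpha(x))b=\hat\alpha(\alpha(x))b$, and (ii) follows by slicing the first leg.

By (i) and (ii), $\cS(\hat\alpha)$ is non-zero exactly when $\cS_0$ is. To finish (iii), let $b\in\cS(\alpha)$ be non-zero. Then $b'=W_{12}(\iota\ot\alpha)(b)$ is a non-zero element of $\B(H)\vt(\G\ltimes N)$. By \eqref{coact} we have $(1\ot\alpha(x))b'=W_{12}(\iota\ot\alpha)(\alpha(x)b)$. Hence all slices $(\omega\ot\iota)(b')$ belong to $\cS_0$, and $\cS_0\neq\{0\}$.
\end{proof}

\begin{thm}\label{defo}
Let $\G$ be a locally compact quantum group, $(N,\alpha)$ a QHS of $\G$ with $\C^*$-algebraic version $D$, and $\Omega$ a dual cocycle.
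\begin{itemize}
\item[(a)] If $\G_\Omega$ is regular, then $(N_\Omega,\alpha_\Omega)$ is a QHS of $\G_\Omega$.
\item[(b)] Suppose that $\Omega$ is continuous and that $D'\subset N_\Omega$ is a $\G_\Omega$-$\C^*$-subalgebra with
\begin{equation}\label{cp}
[D'(\C_0(\hG)\ot1)]=[(\C_0(\hG)\ot1)\alpha(D)].
\end{equation}
Then $(N_\Omega,\alpha_\Omega)$ is a QHS of $\G_\Omega$ with $\C^*$-algebraic version $D'$.
\end{itemize}
\end{thm}
\begin{proof}
We first check ergodicity. Let $x\in N_\Omega$ satisfy $\alpha_\Omega(x)=1\ot x$. Then $x$ commutes with $\hat M\ot1$, so $1\ot x$ commutes with $\Omega_{21}$ and with $W_{12}$. The first commutation and $\beta(x)=1\ot x$ give $\hat\alpha(x)=1\ot x$. Hence $x=\alpha(x_0)$ for some $x_0\in N$. The second commutation and \eqref{coact} give $(\iota\ot\alpha)\alpha(x_0)=1\ot\alpha(x_0)$, that is, $\alpha(x_0)=1\ot x_0$. Thus $x$ is a scalar.

From the definition of $\beta$ we have
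\begin{equation}\label{twist}
\cS(\beta)=\Omega_{21}\cS(\hat\alpha).
\end{equation}
By Lemma \ref{dualstr}(iii) this space is non-zero. Since $\beta$ is conjugate to the dual coaction of $\alpha_\Omega$, the same lemma gives $\cS(\alpha_\Omega)\neq\{0\}$. Part (a) now follows from Theorem \ref{crit}.

For (b), denote the space \eqref{cp} by $A$. We have $D\subset\cR(\alpha)$, so $A\subset\cS(\alpha)$ by Lemma \ref{ideal}(i). The unitary $\Omega_{21}W$ is a multiplier of $\K\ot\C_0(\hG)$. By Lemma \ref{dualstr}(i) and \eqref{twist},
\[
\K\ot A=\Omega_{21}W_{12}(\K\ot A)\subset\cS(\beta).
\]
Lemma \ref{dualstr}(ii), applied to $\alpha_\Omega$, shows that $\tau(A)=[\alpha_\Omega(D')(\C_0(\hG)\ot1)]$ is contained in the right ideal $\cS(\alpha_\Omega)$. Multiplying by $\K\ot1$ and using the continuity of $\alpha_\Omega$ on $D'$, we get $\K\ot D'\subset\cS(\alpha_\Omega)$.

Finally, let $N_0$ be the $\sigma$-weak closure of $D'$. By \eqref{cp} it contains $1$, and $\alpha_\Omega$ restricts to a coaction on it. Since $\G_\Omega\ltimes N_0$ contains $\tau(A)$, it equals $\G_\Omega\ltimes N_\Omega$. Passing to the fixed points of the dual coaction, we obtain $N_0=N_\Omega$.
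\end{proof}

\begin{rem}
Let $\G$ be a group, $X$ a homogeneous space of it, $\Gamma$ a closed abelian subgroup and $\Psi$ a continuous $2$-cocycle on $\hat\Gamma$. Then $\Omega=\Psi^*$ is a continuous dual cocycle, and the Rieffel deformation $D'$ of $D=\C_0(X)$ satisfies \eqref{cp} by \cite[Lemma 7.2]{K}. In this case part (b) is \cite[Theorem 7.4]{K}. In part (a) no $\C^*$-algebraic deformation is assumed to exist, and the $\C^*$-algebra is supplied by \eqref{formula}. If both $\G$ and $\G_\Omega$ are regular, the deformations by $\Omega$ and by $\Omega^*$ are mutually inverse bijections between the isomorphism classes of their QHSs.
\end{rem}

\section{Non-regular case}\label{secnon}
Continuity of coactions is known to be delicate for non-regular quantum groups (see \cite[Section 5]{BSV} and \cite{RW}). We now show that it can fail for a quotient, whichever dense subalgebra one chooses.

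Let $\F$ be a coamenable locally compact quantum group. Put $H_0=\Lp^2(\F)$, write $w$ for the unitary $\hat W$ of $\F$, and let $\epsilon$ be the counit of $\C_0(\F)$, so that $(\iota\ot\epsilon)(w)=1$. Let $\G$ be the dual of the wreath product $(\widehat\F\times\widehat\F)\rtimes\mathbb{Z}_2$, a special case of the construction in \cite{VV}. Explicitly,
\[
M=(\Lp^\infty(\F)\vt\Lp^\infty(\F))\rtimes\mathbb{Z}_2,\qquad \C_0(\G)=(\C_0(\F)\ot\C_0(\F))\rtimes\mathbb{Z}_2,
\]
where $\mathbb{Z}_2$ acts by the flip, implemented by a unitary $s$. The comultiplication extends that of $\F\times\F$, and $\Delta(s)=s\ot s$. The space $H$ is the direct sum of two copies of $H_0\ot H_0$. When the first leg of $\hat W$ is decomposed accordingly,
\begin{equation}\label{wreath}
\hat W=\hat W_{\F\times\F}\oplus\hat W_{\F\times\F}(1\ot s).
\end{equation}

Let $\DD$ be the Drinfeld double of $\G$ \cite{BV}. Its von Neumann algebra is $M\vt\hat M$, and its comultiplication is $(\iota\ot\chi\circ\operatorname{Ad}W\ot\iota)(\Delta\ot\hat\Delta)$, where $\chi$ is the flip. It contains $\hG$ as a closed quantum subgroup in the sense of Vaes (\cite[Theorem 5.3]{BV}, \cite[Lemma 7.13]{DKV}). This subgroup acts from the right by $\iota\ot\hat\Delta$. Hence $\Lp^\infty(\DD/\hG)=M\ot1$. We identify this algebra with $M$, and the coaction of $\DD$ on it becomes
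\begin{equation}\label{gamma}
\gamma(x)=\hat W_{23}^*\Delta(x)_{13}\hat W_{23}=\hat W_{23}^*V_{13}(x\ot1\ot1)V_{13}^*\hat W_{23}.
\end{equation}

\begin{thm}\label{cex}
If $\F$ is coamenable and not regular, then $\Lp^\infty(\DD/\hG)$ has no $\sigma$-weakly dense $\DD$-$\C^*$-subalgebra. In particular $\DD/\hG$ is not a QHS. This applies to the quantum group $\F=E_q(2)$.
\end{thm}
\begin{proof}
The quantum group $E_q(2)$ is coamenable \cite{Jac} and not regular \cite{Baaj}. For a general coamenable $\F$, suppose that $D\subset M$ is a dense $\DD$-$\C^*$-subalgebra. We shall prove that $\F$ is regular.

Put $L=H\ot H$. By continuity $\gamma(D)(L\ot1)\subset L\ot D$, and $D$ is the closed span of the slices of $\gamma(D)$. Since $\gamma(M)\subset\M(\K(L)\ot\C_0(\G))$ by \eqref{gamma}, we get $D\subset\M(\C_0(\G))$. We may therefore apply to $D$ the non-degenerate representation $\pi$ of $\C_0(\G)$ on $H_\pi=H_0\oplus H_0$ given by
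\[
\pi(a\ot b)=\begin{pmatrix}\epsilon(b)a&0\\0&\epsilon(a)b\end{pmatrix},\qquad\pi(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Put $X=(\iota\ot\pi)(\hat W)$ and $\gamma_\pi=(\iota\ot\iota\ot\pi)\gamma$. By \eqref{gamma} the map $\gamma_\pi$ is normal on $M$. Moreover
\begin{equation}\label{col}
\gamma_\pi(D)(L\ot1)\subset L\ot\B(H_\pi).
\end{equation}

Let $\cY$ be the space of all $y\in\B(H_\pi)$ such that
\[
X^*(1\ot y)X(\xi\ot1)\in H\ot\B(H_\pi)\quad\text{for all }\xi\in H.
\]
We claim that $y=(\zeta_1^*\ot1)\gamma_\pi(d)(\zeta_2\ot1)$ belongs to $\cY$ for $d\in D$ and $\zeta_1,\zeta_2\in L$. Indeed, $X_{24}X_{34}=\hat V_{23}X_{24}\hat V_{23}^*$, and so
\[
X_{34}^*\gamma_\pi(d)_{124}X_{34}=\hat V_{23}\gamma_\pi(d)_{124}\hat V_{23}^*.
\]
Consequently
\[
X^*(1\ot y)X(\xi\ot1)=(\zeta_1^*\ot1\ot1)\hat V_{23}\,\gamma_\pi(d)_{124}\,\hat V_{23}^*(\zeta_2\ot\xi\ot1).
\]
Approximate the vector $\hat V_{23}^*(\zeta_2\ot\xi)\in L\ot H$ by finite sums of simple tensors. The claim then follows from \eqref{col}.

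By the density of $D$, the $\sigma$-weak closure of $\cY$ contains the slices of $\gamma_\pi(s)=s\ot X^*(1\ot\pi(s))X$, and hence those of $X^*(1\ot\pi(s))X$. From now on we restrict the first leg of $X$ to the first summand in \eqref{wreath}. There $X$ acts on $H_0\ot H_0\ot(H_0\oplus H_0)$ as $w_{13}\oplus w_{23}$. Write $y^\flat\in\B(H_0)$ for the lower left entry of $y\in\B(H_\pi)$. The lower left entry of $X^*(1\ot y)X$ is then
\begin{equation}\label{corner}
w_{23}^*(1\ot1\ot y^\flat)w_{13}.
\end{equation}
Taking $y=\pi(s)$, we see that the $\sigma$-weak closure of $\cY^\flat$ contains all products $(\omega'\ot\iota)(w^*)(\omega\ot\iota)(w)$, and thus contains $\C_0(\F)$. So the operators in $\cY^\flat$ have no common non-zero null vector. Equivalently, the ranges of their adjoints span a dense subspace of $H_0$.

Fix $y\in\cY$ and unit vectors $\xi,\xi'\in H_0$. By \eqref{corner},
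\[
Z=w_{23}^*(1\ot1\ot y^\flat)w_{13}(\xi\ot\xi'\ot1)\in(H_0\ot H_0)\ot\B(H_0).
\]
Let $(p_j)$ be a net of finite rank projections on $H_0$ increasing to $1$. Since $w_{23}$ does not act on the first leg,
\[
\|((1-p_j)\ot y^\flat)w(\xi\ot1)\|=\|((1-p_j)\ot1\ot1)Z\|\longrightarrow0.
\]
Therefore $(1\ot\zeta^*)w(\xi\ot1)$ is compact for every $\zeta$ in the range of $(y^\flat)^*$. By the previous paragraph it is compact for all $\zeta,\xi\in H_0$. This means that $(1\ot\K(H_0))w(\K(H_0)\ot1)$ consists of compact operators. Hence $\widehat\F$ is regular, and so is $\F$.
\end{proof}

\begin{rem}
By \eqref{gamma} we have $\K(L)\ot\C_0(\G)\subset\cS(\gamma)$. Thus Theorem \ref{crit}, like Theorem \ref{coid}, is false without regularity. The obstruction lies in the continuity condition \eqref{pod}. Theorem \ref{cex} does not exclude a description of such quotients by the weak actions of Roy and Woronowicz \cite{RW}.
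\end{rem}

\begin{thebibliography}{99}
\bibitem{Baaj} S.~Baaj, Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz, \emph{Ast\'erisque} 232 (1995), 11--48.
\bibitem{BS} S.~Baaj, G.~Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $\C^*$-alg\`ebres, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 425--488.
\bibitem{BSV} S.~Baaj, G.~Skandalis, S.~Vaes, Non-semi-regular quantum groups coming from number theory, \emph{Comm. Math. Phys.} 235 (2003), 139--167.
\bibitem{BV} S.~Baaj, S.~Vaes, Double crossed products of locally compact quantum groups, \emph{J. Inst. Math. Jussieu} 4 (2005), 135--173.
\bibitem{DKV} M.~Daws, J.~Krajczok, C.~Voigt, The approximation property for locally compact quantum groups, \emph{Adv. Math.} 438 (2024); arXiv:2305.04894.
\bibitem{DC} K.~De Commer, Galois objects and cocycle twisting for locally compact quantum groups, \emph{J. Operator Theory} 66 (2011), 59--106.
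\bibitem{Jac} A.~Jacobs, \emph{The quantum $E(2)$ group as a locally compact quantum group}, PhD thesis, K.U.~Leuven, 2005.
\bibitem{KKS} M.~Kalantar, P.~Kasprzak, A.~Skalski, Open quantum subgroups of locally compact quantum groups, \emph{Adv. Math.} 303 (2016), 322--359; arXiv:1511.03952.
\bibitem{Krd} P.~Kasprzak, Rieffel deformation via crossed products, \emph{J. Funct. Anal.} 257 (2009), 1288--1332.
\bibitem{K} P.~Kasprzak, On a certain approach to quantum homogeneous spaces, arXiv:1007.2438.
\bibitem{KS} P.~Kasprzak, P.M.~So{\l}tan, Embeddable quantum homogeneous spaces, \emph{J. Math. Anal. Appl.} 411 (2014), 574--591; arXiv:1210.2221.
\bibitem{Ku} J.~Kustermans, Locally compact quantum groups in the universal setting, \emph{Internat. J. Math.} 12 (2001), 289--338.
\bibitem{KV} J.~Kustermans, S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.
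\bibitem{NT} S.~Neshveyev, L.~Tuset, Deformation of $\C^*$-algebras by cocycles on locally compact quantum groups, \emph{Adv. Math.} 254 (2014), 454--496; arXiv:1301.4897.
\bibitem{Petz} D.~Petz, Quasi-entropies for states of a von Neumann algebra, \emph{Publ. Res. Inst. Math. Sci.} 21 (1985), 787--800.
\bibitem{Pod} P.~Podle\'s, Quantum spheres, \emph{Lett. Math. Phys.} 14 (1987), 193--202.
\bibitem{RW} S.~Roy, S.L.~Woronowicz, Landstad--Vaes theory for locally compact quantum groups, arXiv:1606.03728.
\bibitem{Uhl} A.~Uhlmann, Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory, \emph{Comm. Math. Phys.} 54 (1977), 21--32.
\bibitem{Vimp} S.~Vaes, The unitary implementation of a locally compact quantum group action, \emph{J. Funct. Anal.} 180 (2001), 426--480.
\bibitem{Vaes} S.~Vaes, A new approach to induction and imprimitivity results, \emph{J. Funct. Anal.} 229 (2005), 317--374.
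\bibitem{VV} S.~Vaes, L.~Vainerman, Extensions of locally compact quantum groups and the bicrossed product construction, \emph{Adv. Math.} 175 (2003), 1--101.
\end{thebibliography}
\end{document}
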